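\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{Typical behavior of differentially positive systems\\ and the Forni--Sepulchre conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forni and Sepulchre conjectured that almost every orbit of a differentially positive system approaches an equilibrium, a limit cycle, or a set of equilibria and connecting arcs. We settle this conjecture and its reduced version for globally orderable manifolds. If there is no closed strictly conal curve, then the non-convergent points lie on countably many Lipschitz hypersurfaces, and the convergent points contain an open dense set. Neither closedness of the order nor homogeneity of the cones is needed. For an arbitrary cone field, outside a set of codimension at least one, the $\omega$-limit set is an equilibrium, a stable limit cycle, or a set of positive topological entropy. The conjecture is therefore true in dimensions one and two. It is false in every dimension $n\ge3$, even for dissipative systems on $\R^n$.
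\end{abstract}

\section{Introduction}

A flow $\varphi_t$ on a manifold $M$ is differentially positive if its derivative maps a given field of convex cones $C_M(x)\subset T_xM$ into itself. For a constant cone in a vector space this is monotonicity, and Hirsch's theorems \cite{H85,H88} show that typical bounded orbits of strongly monotone flows converge.

A variable cone field allows more. The curves tangent to the cones, called conal curves, define a relation ``$\le_M$'' that is analogous to the causal relation of a space-time \cite{Lawson}. Such curves may close up, and stable oscillations then become possible. The damped pendulum with constant torque is the standard example. Forni and Sepulchre, who introduced differential positivity, obtained a dichotomy for the limit sets of these systems \cite[Theorem 4]{FS} and proposed the following.

\medskip
\noindent{\bf Conjecture} (Forni and Sepulchre \cite[p.~353]{FS}). {\it The $\omega$-limit set of almost every point is an equilibrium, a limit cycle, or a set of equilibria and connecting arcs.}
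\medskip

Forni \cite[Theorem 4]{Forni} treated almost everywhere convergence in a compact region whose boundary is met twice by every complete conal curve. Niu and Wang \cite{NW} considered the hypothesis
\begin{enumerate}
\item[{\bf (H1)}] $M$ is globally orderable, that is, ``$\le_M$'' is a locally order convex partial order,
\end{enumerate}
and formulated a reduced version of the conjecture.

\medskip
\noindent{\bf Conjecture A} (\cite{NW,NWZ}). {\it Under {\rm(H1)}, almost every orbit converges to an equilibrium.}
\medskip

\noindent The known results on Conjecture A use two further hypotheses:
\begin{enumerate}
\item[{\bf (H2)}] the order is quasi-closed, that is, limits of strongly ordered pairs are ordered;
\item[{\bf (H3)}] the cone field and the metric are $\Gamma$-invariant, that is, a continuous family of linear isometries $\Gamma(x,y):T_xM\to T_yM$ maps $C_M(x)$ onto $C_M(y)$.
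\end{enumerate}
Under (H1)--(H3) and a compactness condition on unions of limit sets, the convergent points contain an open dense set \cite{NW}. Under (H1)--(H3) and a uniform contraction condition on the cones, Niu, Wang and Zhang \cite{NWZ} showed that only countably many points of a simply ordered set fail to converge, and deduced that the convergent points have full measure. Without (H1), the same authors \cite{NWZ2} described the order structure of the Birkhoff center on homogeneous spaces.

In this paper we decide both conjectures. Our only standing assumption is the following.
\begin{enumerate}
\item[{\bf (S)}] $M$ is an $n$-dimensional manifold with a continuous solid cone field $C_M$. The flow $\varphi_t$ is generated by a $C^1$ vector field $f$, and every positive semiorbit is defined for all $t\ge0$ and has compact closure. The inclusion $d\varphi_t(x)C_M(x)\subset C_M(\varphi_t(x))$ holds for all $x$ and $t\ge0$, and there is $t_0>0$ such that
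\[
d\varphi_{t_0}(x)\bigl(C_M(x)\setminus\{0\}\bigr)\subset\Int C_M(\varphi_{t_0}(x))\quad\text{for all }x\in M .
\]
\end{enumerate}
This covers the strictly differentially positive systems of \cite{FS}. It also covers the strongly differentially positive (SDP) systems of \cite{NW,NWZ}, for which the last inclusion holds for every $t_0>0$. We replace (H1) by the weaker condition known in relativity as chronology:
\begin{enumerate}
\item[{\bf (H0)}] $M$ contains no closed strictly conal curve.
\end{enumerate}
An equilibrium $p$ is called \emph{spectrally stable} if $Df(p)$ has no eigenvalue with positive real part. A \emph{stable limit cycle} is a nonconstant periodic orbit whose $n-1$ nontrivial Floquet multipliers have modulus less than one.

\begin{thmm}\label{A}
Assume {\rm(S)} and {\rm(H0)}. Then there is a set $X\subset M$, covered by countably many Lipschitz hypersurfaces and meeting each conal curve in an at most countable set, such that every $x\notin X$ converges to a spectrally stable equilibrium. Moreover, the set of convergent points has dense interior.
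\end{thmm}

Thus Conjecture A holds in both the measure-theoretic and the topological sense. Hypotheses (H2) and (H3), the compactness condition and the uniform contraction are all unnecessary. The next theorem makes no assumption on the order.

\begin{thmm}\label{B}
Assume {\rm(S)}. For all $x$ outside a set of packing dimension at most $n-1$, which is in particular null and meager, $\omega(x)$ is
\begin{enumerate}[{\rm(i)}]
\item a spectrally stable equilibrium, or
\item a stable limit cycle, or
\item a set of positive topological entropy.
\end{enumerate}
If all compact invariant sets have zero entropy, as is the case when $n\le2$, then {\rm(iii)} does not occur, and the set of points whose $\omega$-limit set is an equilibrium or a stable limit cycle has dense interior.
\end{thmm}

Every limit set allowed by the Forni--Sepulchre conjecture has zero entropy. So a given system satisfies the conjecture exactly when alternative (iii) is negligible, and connecting arcs are never typical (Remark \ref{arcs}). From dimension three on, (iii) need not be negligible.

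\begin{thmm}\label{C}
Let $n\ge3$.
\begin{enumerate}[{\rm(i)}]
\item There is a smooth SDP flow on a compact $n$-manifold, satisfying {\rm(H2)} and {\rm(H3)}, such that $\omega(x)$ is a $3$-manifold without equilibria for a residual set of $x$ of full measure.
\item There is a smooth SDP flow on $\R^n$ with a compact global attractor, and a nonempty open set $\Omega\subset\R^n$, such that $\omega(x)$ has positive entropy and contains no equilibrium for all $x\in\Omega$ outside a set of packing dimension at most $n-1$.
\end{enumerate}
In both cases the cone field is smooth and Lorentzian.
\end{thmm}

Hence the Forni--Sepulchre conjecture holds in dimension $n$ if and only if $n\le2$, and the threshold is the same if the state space is required to be $\R^n$. The flow in (i) is a classical Anosov suspension. It also has the compact full orbits and the uniform contraction assumed in \cite{FS,NWZ}. The example in (ii) requires more work, because the cones must be defined and invariant on all of $\R^n$.

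Our method does not use the limit set dichotomy of \cite{NW,NWZ}. The cone field determines an invariant field of linear forms $\ell$, dual to the Perron--Frobenius vector field, and the sign of $\ell(f)$ is constant along orbits. This leads to a trichotomy for every orbit, which refines \cite[Theorem 4]{FS}: the limit set is a spectrally stable equilibrium, a stable limit cycle, or a set on which the cones are uniformly expanded. Too many points of the last kind produce a closed strictly conal curve and positive entropy.

Several ingredients are classical. The construction of $\ell$ is the cone contraction argument of Birkhoff and Ruelle \cite{Birkhoff,Ruelle}, known for monotone systems as exponential separation \cite{PT}. Countability on ordered curves and exceptional Lipschitz hypersurfaces appear for monotone flows in \cite{H85,Takac}. The comparison of entropy with dimension follows Bowen \cite{Bowen}. Theorem \ref{C}(ii) starts from Smale's derived-from-Anosov attractor \cite{Smale67}, whose suspension lies in the figure-eight knot complement \cite{FW,BW}.

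Section 2 contains the notation and states the trichotomy as Lemma \ref{key}. Theorems \ref{A} and \ref{B} are deduced from it in Section 3, and the lemma itself is proved in Section 4. The counterexamples are constructed in Section 5. The Appendix supplies two facts that they need.

\section{Notations and preliminary results}

Manifolds are connected, Hausdorff and second countable. We fix a Riemannian metric on $M$, with norm $|\cdot|$, distance $d$ and length $\len$. Each $C_M(x)$ is a closed convex cone with nonempty interior and $C_M(x)\cap-C_M(x)=\{0\}$. For $u,v\in T_xM$ we write $u\le v$ if $v-u\in C_M(x)$. Continuity of the cone field is meant as in \cite{Lawson,NW}. We use only its consequence that
\[
\textstyle\bigcup_xC_M(x)\ \text{ is closed in }TM\qquad\text{and}\qquad\bigcup_x\Int C_M(x)\ \text{ is open in }TM .
\]
A cone field is \emph{smooth and Lorentzian} if it is one half of $\{Q\ge0\}$ for a smooth field $Q$ of quadratic forms of signature $(+,-,\dots,-)$.

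In Sections 2--4 we assume (S) and rescale time so that $t_0=1$. The strict inclusion in (S) then holds for all $t\ge1$. We write $O^+(x)$ for the positive semiorbit of $x$, and $\htop(\Lambda)$ for the topological entropy of $\varphi_1$ on a compact invariant set $\Lambda$. A point is \emph{convergent} if its $\omega$-limit set is a single equilibrium. The letter $c$ denotes positive constants that may change from line to line.

\begin{defn}
A continuous piecewise $C^1$ curve is \emph{conal} if its one-sided derivatives lie in $C_M\setminus\{0\}$, and \emph{strictly conal} if they lie in $\Int C_M$. We write $x\ll_My$ if a strictly conal curve runs from $x$ to $y$.
\end{defn}

A strictly conal curve can be replaced by an inscribed polygon in charts. So (H0) does not depend on the smoothness required of the pieces, and (H1) implies (H0). The map $\varphi_t$ sends conal curves to conal curves, and to strictly conal ones if $t\ge1$.

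Write $\xi=(\xi',\xi_n)\in\R^{n-1}\times\R$ and $\Delta=\{\xi:\xi_n\ge|\xi'|\}$. A chart is \emph{adapted} if it is bi-Lipschitz, its image is an open cube, and $\Delta\setminus\{0\}\subset\Int C_M$ at each of its points. Every point has arbitrarily small adapted charts. In such a chart the segment from $p$ to $q$ is strictly conal whenever $q-p\in\Delta\setminus\{0\}$. A \emph{Lipschitz hypersurface} is the part of a Lipschitz graph $\xi_n=F(\xi')$ that lies in a chart.

A set has packing dimension at most $n-1$ if and only if, for each $\varepsilon>0$, it is covered by countably many relatively compact sets of upper box dimension at most $n-1+\varepsilon$ \cite[Chapter 3]{Falconer}. Taking closures does not change box dimension, so such a set is null and meager.

\begin{lem}\label{local}
Let $K\subset M$ be compact.
\begin{enumerate}[{\rm(a)}]
\item There is $c$ such that $|v|\le c|u|$ whenever $x\in K$ and $-u\le v\le u$ in $T_xM$.
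\item There are $r_0>0$ and $L\ge1$ such that every conal curve $\gamma$ from $p\in K$ to $q$ with $\len\gamma\le r_0$ satisfies $\len\gamma\le L\,d(p,q)$.
\item For $T\ge1$ put
\[
S(K,T)=\Bigl\{\tfrac{d\varphi_T(x)v}{|d\varphi_T(x)v|}:x\in K,\ v\in C_M(x),\ |v|=1\Bigr\}.
\]
For each $\delta>0$ there is $\eta>0$ with the following property. If a curve of length $\delta$ from $p$ to $q$ has its unit tangents in $S(K,T)$, and $d(p,p')<\eta$, $d(q,q')<\eta$, then a strictly conal curve of length at most $2\delta$ runs from $p'$ to $q'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise a limit of normalized counterexamples is a unit vector in $C_M(x)\cap-C_M(x)$.

(b) Each point has a neighborhood carrying a smooth Lipschitz function $\tau$ with $d\tau(v)\ge|v|$ on the cones. Cover $K$ by finitely many such neighborhoods, and choose $r_0$ so that each closed $r_0$-ball centered in $K$ lies in one of them. Then $\len\gamma\le\tau(q)-\tau(p)\le L\,d(p,q)$.

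(c) The set $S(K,T)$ is a compact subset of the open set $\bigcup\Int C_M$. Choose $\delta'\le\delta/2$ so that the closed $\delta'$-ball around each of its base points lies in a compact piece of one of finitely many charts. Parametrize the curve $\gamma$ by arc length. For $0\le s\le\delta'$, replace $\gamma(s)$ by $\gamma(s)+(1-s/\delta')(p'-p)$ in such a chart, and do the same at the other end. Positions and velocities change by $O(\eta)$, uniformly in $\gamma$. So the new curve has the required properties when $\eta$ is small.
\end{proof}

\begin{lem}\label{uniform}
Let $K$ be compact and positively invariant. Let $m_t(x)\ge0$ be continuous on $[0,\infty)\times K$, with $m_{t+s}(x)\le m_t(\varphi_s(x))m_s(x)$. If for each $x\in K$ there is $t>0$ with $m_t(x)<1$, then $m_t\le ce^{-\nu t}$ on $K$ for some $c,\nu>0$.
\end{lem}

\begin{proof}
By compactness there are $\vartheta\in(0,1)$ and $0<t_-\le t_+$ such that each $x\in K$ has a time $t(x)\in[t_-,t_+]$ with $m_{t(x)}(x)\le\vartheta$. Cut an orbit segment of duration $t$ into such blocks and a remainder shorter than $t_+$. This gives $m_t\le c\,\vartheta^{t/t_+-1}$.
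\end{proof}

For an integer $T\ge1$, consider the open set
\[
G_T=\{x\in M:\ |d\varphi_T(x)v|>2|v|\ \text{ for all }v\in C_M(x)\setminus\{0\}\}.
\]

\begin{defn}
A compact invariant set is \emph{expanding} if it is contained in some $G_T$. We put $X=\{x\in M:\omega(x)\text{ is expanding}\}$.
\end{defn}

Theorems \ref{A} and \ref{B} rest on the following lemma, whose proof is deferred to Section 4.

\begin{lem}\label{key}
\begin{enumerate}[{\rm(a)}]
\item For every $x\in M$, exactly one of the following holds:
\begin{enumerate}[{\rm(I)}]
\item $\omega(x)$ is a spectrally stable equilibrium;
\item $\omega(x)$ is a stable limit cycle which, with one of its two orientations, is a closed strictly conal curve;
\item $\omega(x)$ is expanding.
\end{enumerate}
\item If $X$ has empty interior, then the set of points that are convergent or satisfy {\rm(II)} has dense interior.
\end{enumerate}
\end{lem}

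\section{Proofs of Theorems \ref{A} and \ref{B}}

By Lemma \ref{key}, what remains is to estimate the size of $X$. For each $T$, fix an increasing sequence of compact subsets of $G_T$ whose interiors cover $G_T$. This gives countably many pairs $(D,T)$, and every expanding set lies in $\Int D$ for one of them. For such a pair write $g=\varphi_T$, and fix $\delta>0$ so that the closed $\delta$-neighborhood $D_\delta$ of $D$ is a compact subset of $G_T$. Then
\begin{equation}\label{double}
\len(g\gamma)\ge2\len\gamma\quad\text{for every conal curve $\gamma$ that starts in $D$ and has }\len\gamma\le\delta .
\end{equation}
Put $Y(D,T)=\{y:g^k(y)\in D\text{ for all }k\ge0\}$. We have
\begin{equation}\label{cover}
X\subset\bigcup_{(D,T)}\ \bigcup_{j\in\mathbb N}\varphi_j^{-1}\bigl(Y(D,T)\bigr).
\end{equation}

\begin{prop}\label{finite}
Assume {\rm(H0)}. For each pair $(D,T)$ there is an integer $N$ such that no conal curve passes through more than $N$ points of $Y(D,T)$.
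\end{prop}

\begin{proof}
Let $\gamma$ be a conal curve starting in $Y(D,T)$. By \eqref{double}, the length of $g^k\gamma$ at least doubles at each step while it is less than $\delta$. Once it is at least $\delta$, we apply \eqref{double} to the initial arc of length $\delta$, which lies in $D_\delta$. It follows that, for all large $k$, the curve $g^k\gamma$ begins with an arc of length $\delta$ whose unit tangents lie in $S(D_\delta,T)$.

Take $\eta$ from Lemma \ref{local}(c) for this set and this $\delta$. Choose $N$ so that among any $N+1$ points of $D$, two are at distance less than $\eta$. Suppose that a conal curve passes successively through distinct points $y_0,\dots,y_N$ of $Y(D,T)$. Fix $k\ge1$ so large that the previous paragraph applies to each arc from $y_i$ to $y_{i+1}$.

There are $i<j$ with $d(g^k(y_i),g^k(y_j))<\eta$. The image curve from $g^k(y_i)$ to $g^k(y_j)$ is strictly conal. Let $q$ be the end of its initial arc of length $\delta$. Lemma \ref{local}(c) gives $g^k(y_j)\ll_Mq$. Continuing from $q$ along the image curve, we return to $g^k(y_j)$. This contradicts (H0).
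\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Hypothesis (H0) excludes alternative (II). So every $x\notin X$ converges to a spectrally stable equilibrium.

Let $Z=\varphi_j^{-1}(Y(D,T))$ be one of the sets in \eqref{cover}. The map $\varphi_j$ is injective and preserves conal curves, so $Z$ has at most $N$ points on each conal curve. Hence $X$ has at most countably many.

In an adapted chart, order the points of $Z$ by the relation $q-p\in\Delta$. A finite chain lies on a conal polygon, so it has at most $N$ elements. Sort the points by the size of the longest chain that ends at them. This splits the part of $Z$ in the chart into at most $N$ sets, none of which contains two comparable points. Any two points $\xi,\zeta$ of one such set satisfy $|\xi_n-\zeta_n|\le|\xi'-\zeta'|$. Hence the set lies in the graph of a $1$-Lipschitz function on $\R^{n-1}$.

Countably many adapted charts cover $M$, so countably many Lipschitz hypersurfaces cover $X$. In particular $X$ is null and has empty interior. Lemma \ref{key}(b) gives the last assertion.
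\end{proof}

\begin{rmk}
The exceptional set cannot be made smaller in general. Smale's construction (see \cite{Smale76,HS}) gives strongly monotone flows on $\R^n$, $n\ge3$, whose non-convergent points fill an open piece of a hyperplane.
\end{rmk}

Without (H0), we count orbits by means of entropy.

\begin{prop}\label{thin}
The set $X_0=\{x\in X:\htop(\omega(x))=0\}$ has packing dimension at most $n-1$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ and a pair $(D,T)$. Take $r_0\le\delta$ and $L$ from Lemma \ref{local}(b) for $K=D$. Put $L_1=\max_{D_\delta}\|dg\|>1$ and $\eta=r_0/(LL_1)$.

\emph{Step 1.} Let $\gamma$ be a conal curve from $p$ to $q$ with $\len\gamma\le L\eta$. Suppose that $g^i(p)\in D$ and $d(g^i(p),g^i(q))\le\eta$ for $0\le i\le k$. We claim that
\begin{equation}\label{short}
\len\gamma\le2^{-k}\delta .
\end{equation}
Indeed, if $i<k$ and $\len(g^i\gamma)\le L\eta$, then $g^i\gamma$ lies in $D_\delta$. So $\len(g^{i+1}\gamma)\le L_1L\eta=r_0$, and Lemma \ref{local}(b) improves this to $\len(g^{i+1}\gamma)\le L\eta$. Thus all the curves $g^i\gamma$, $i\le k$, have length at most $L\eta\le\delta$. Now \eqref{double} gives \eqref{short}.

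\emph{Step 2.} Fix a countable base of $M$ that is closed under finite unions. Call $(m;V_1,\dots,V_N)$ \emph{admissible} if $m\ge1$ is an integer, $N\le2^{\varepsilon m}$, each $V_a$ belongs to the base, and for $0\le i<m$ each $g^i(V_a)$ is a subset of $D$ of diameter at most $\eta$. There are countably many admissible families.

Every compact invariant set $\Lambda\subset\Int D$ of zero entropy is covered by an admissible family. To see this, note that $g|_\Lambda$ has zero entropy. So for large $m$ it has an $(m,\eta/4)$-spanning set $\{z_1,\dots,z_N\}$ with $N\le2^{\varepsilon m}$. The open sets
\[
\{z:\ g^i(z)\in\Int D\text{ and }d(g^i(z),g^i(z_a))<\eta/2\ \text{ for }0\le i<m\}
\]
cover $\Lambda$. By compactness they can be shrunk to members of the base that still cover $\Lambda$.

To an admissible family we associate the set
\[
Z=\{z:g^{km}(z)\in V_1\cup\dots\cup V_N\text{ for all }k\ge0\}\subset D .
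\]
If the family covers $\omega(x)$, then $\varphi_j(x)\in Z$ for large $j$. Hence $X_0$ is covered by countably many sets $\varphi_j^{-1}(Z)$. Since $\varphi_j^{-1}$ is locally Lipschitz, it suffices to show that each $Z$ has upper box dimension at most $n-1+\varepsilon$.

\emph{Step 3.} Cover $D$ by finitely many adapted charts in which all segments have length at most $L\eta$, and work in one of them. Given $k\ge1$, divide $Z$ into at most $N^k$ classes according to the sets $V_a$ visited under $g^0,g^m,\dots,g^{(k-1)m}$. Let $\xi,\zeta$ be in the same class. If $\xi-\zeta\in\pm\Delta$, then \eqref{short} gives $|\xi-\zeta|\le c2^{-km}$. So in all cases
\[
|\xi_n-\zeta_n|\le|\xi'-\zeta'|+c2^{-km}.
\]
Each class is therefore covered by $c2^{km(n-1)}$ cubes of side $2^{-km}$. The part of $Z$ in the chart is covered by $c2^{km(n-1+\varepsilon)}$ such cubes, with $c$ independent of $k$. This is the required bound.
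\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{key}(a), every $x\notin X_0$ satisfies (i), (ii) or (iii). So the first assertion follows from Proposition \ref{thin}. If all compact invariant sets have zero entropy, then $X=X_0$ has empty interior, and Lemma \ref{key}(b) applies.

Flows in dimension one have zero entropy. Let $n=2$ and let $\Lambda$ be compact and invariant. Multiply $f$ by a compactly supported function equal to $1$ near $\Lambda$, and regard the result as a vector field on the double of a compact subsurface containing the support. Every continuous flow on a compact surface has zero entropy \cite{Young}, so $\htop(\Lambda)=0$.
\end{proof}

\begin{rmk}\label{arcs}
In a compact set of equilibria and connecting arcs, every orbit has an $\omega$-limit set consisting of equilibria. By Poincar\'e recurrence, all invariant probability measures on such a set are carried by equilibria. By the variational principle \cite{KH}, the set has zero entropy. So, by Theorem \ref{B}, the points whose limit set is of this kind but is not a single equilibrium form a null and meager set. Periodic orbits also have zero entropy. Hence a system satisfies the conjecture if and only if $\htop(\omega(x))=0$ for almost every $x$.
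\end{rmk}

\section{Proof of Lemma \ref{key}}

We begin with the linearized flow. The following form of exponential separation is essentially known \cite{Birkhoff,Ruelle,PT}. We prove it to show that no homogeneity of the cones and no backward orbits are needed.

\begin{prop}\label{PF}
There are linear forms $\ell_x$ on $T_xM$ and numbers $\rho_t(x)>0$, for $x\in M$ and $t\ge0$, such that
\[
\ell_{\varphi_t(x)}\circ d\varphi_t(x)=\rho_t(x)\,\ell_x,\qquad\rho_{t+s}(x)=\rho_t(\varphi_s(x))\rho_s(x),
\]
and $\ell_x(v)>0$ if and only if $d\varphi_t(x)v\in\Int C_M$ for some, and hence all large, $t$. On each compact positively invariant set $K$, both $\ell$ and $\rho$ are continuous, and there are $c,\nu>0$ with
\begin{align}
c^{-1}\rho_t(x)|v|\le|d\varphi_t(x)v|&\le c\rho_t(x)|v|&&\text{for }v\in C_M(x),\label{cone}\\
|d\varphi_t(x)v|&\le ce^{-\nu t}\rho_t(x)|v|&&\text{for }v\in\ker\ell_x.\label{ker}
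\end{align}
\end{prop}

\begin{proof}
Choose a continuous unit vector field $e$ in $\Int C_M$, using a partition of unity. For $v\in T_xM$ write $e_t=d\varphi_t(x)e(x)$, $v_t=d\varphi_t(x)v$, and
\[
a_t(v)=\max\{a:ae_t\le v_t\},\qquad b_t(v)=\min\{b:v_t\le be_t\}.
\]
These are continuous functions of $(x,v)$. We have $a_t\le b_t$, with $a_t$ nondecreasing and $b_t$ nonincreasing in $t$.

Every point lies in a compact positively invariant set $K$. Over $K$ we have $b_0-a_0\le c|v|$. By (S) and compactness, there is $\vartheta\in(0,1)$ such that $\vartheta\,d\varphi_1u'\le d\varphi_1u$ for any two unit vectors $u,u'$ in the same cone over $K$.

The vectors $v_t-a_te_t$ and $b_te_t-v_t$ lie in the cone, and their sum is $(b_t-a_t)e_t$. One of them, say $u$, has norm at least $\frac12(b_t-a_t)|e_t|$. Then $\frac\vartheta2(b_t-a_t)e_{t+1}\le d\varphi_1u$, and so
\[
b_{t+1}-a_{t+1}\le(1-\vartheta/2)(b_t-a_t).
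\]
Thus $a_t(v)$ and $b_t(v)$ have a common limit $\ell_x(v)$, and over $K$ they differ from it by at most $ce^{-\nu t}|v|$. In particular $\ell$ is continuous on $K$. The function $a_t$ is superadditive and positively homogeneous, and $b_t(v)=-a_t(-v)$. Hence $\ell_x$ is linear.

Now $\ell_x(v)>0$ if and only if $a_t(v)>0$ for some $t$, that is, $v_t\in\Int C_M$ for some $t$. So $d\varphi_t$ preserves the half-spaces $\{\ell>0\}$. This gives the two identities, with $\rho_t(x)=\ell_{\varphi_t(x)}(e_t)$. Since $\ell>0$ on $C_M\setminus\{0\}$, the quantities $\ell_x(v)$ and $|v|$ are comparable on the cones over $K$, which proves \eqref{cone}. If $\ell_x(v)=0$, then $-ce^{-\nu t}|v|e_t\le v_t\le ce^{-\nu t}|v|e_t$. So \eqref{ker} follows from Lemma \ref{local}(a) and \eqref{cone}.
\end{proof}

By \eqref{cone} and \eqref{ker}, $\|d\varphi_t(x)\|$ is comparable to $\rho_t(x)$ on $K$. Hence an equilibrium $p$ is spectrally stable if and only if $\rho_1(p)\le1$. The cocycle identity then shows:
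\begin{equation}\label{limit}
\text{if $\varphi_t(x)\to p$ and $\sup_{t\ge0}\rho_t(x)<\infty$, then $p$ is spectrally stable.}
\end{equation}
Put $\sigma(x)=\ell_x(f(x))$. Since $d\varphi_t(x)f(x)=f(\varphi_t(x))$, we have
\[
\sigma(\varphi_t(x))=\rho_t(x)\sigma(x).
\]
Moreover, $\sigma(x)\ne0$ if and only if $f(\varphi_t(x))\in\pm\Int C_M$ for some $t$. So the set $\{\sigma\neq0\}$ is open.

\begin{prop}\label{nonzero}
If $\sigma(x)\ne0$, then {\rm(I)} or {\rm(II)} holds.
\end{prop}

\begin{proof}
Replacing $C_M$ by $-C_M$ if necessary, and $x$ by a later point of its orbit, we may assume that $f(x)\in\Int C_M(x)$. Let $K$ be the closure of $O^+(x)$. Then $f\in C_M$ on $K$, and $\rho_t(x)=\sigma(\varphi_t(x))/\sigma(x)$ is bounded.

\emph{Case 1: $\omega(x)$ consists of equilibria.} By \eqref{limit}, it suffices to show that $O^+(x)$ has finite length. Suppose not. Take $r_0,L$ from Lemma \ref{local}(b), and fix $\delta>0$ with $2L\delta<r_0$. For $k\ge1$, consider the orbit arc of length $\delta$ that starts at $\varphi_k(x)$. Its unit tangents lie in $S(K,1)$. As $k\to\infty$, the endpoints of these arcs accumulate at an equilibrium $q\in\omega(x)$. By Lemma \ref{local}(c), for some $k$ there is a conal curve $\gamma$ from $y=\varphi_k(x)$ to $q$ with $\len\gamma\le2\delta$.

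Let $\gamma_t$ be the orbit arc from $y$ to $\varphi_t(y)$, followed by $\varphi_t\gamma$. This is a conal curve from $y$ to $q$, and its length is continuous in $t$. Since $d(y,q)\le2\delta$, Lemma \ref{local}(b) shows that this length takes no value in $(2L\delta,r_0]$. At $t=0$ it is at most $2\delta$, so it never exceeds $2L\delta$. Hence $O^+(y)$ has finite length, a contradiction.

\emph{Case 2: $\omega(x)$ contains a point $y$ with $f(y)\ne0$.} Replacing $y$ by $\varphi_1(y)$, we have $f(y)\in\Int C_M(y)$. Let $K_\varepsilon$ be a compact $\varepsilon$-neighborhood of $K$. Let $W$ be a small closed geodesic ball centered at $y$ on which $f\in\Int C_M$. Then $-c|v|f(z)\le v\le c|v|f(z)$ for $z\in W$ and $v\in T_zM$. Applying $d\varphi_t$ and Lemma \ref{local}(a), we find $c_1$ such that
\[
\|d\varphi_t(z)\|\le c_1\quad\text{whenever }z\in W\text{ and }\varphi_t(z)\in K_\varepsilon .
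\]
Shrink $W$ to a radius less than $\varepsilon/c_1$. If $\varphi_t(W)\subset K_\varepsilon$, then all points of $\varphi_t(W)$ are at distance less than $\varepsilon$ from $\varphi_t(y)\in K$, so $\varphi_t(W)\subset\Int K_\varepsilon$. By continuity, $\varphi_t(W)\subset K_\varepsilon$ for all $t\ge0$.

We may therefore apply Proposition \ref{PF} on the closure of $\bigcup_{t\ge0}\varphi_t(W)$. On $W$, the form $\ell$ is continuous, $\sigma$ is bounded away from zero, and $\rho_t\le c$ for all $t\ge0$.

Join two points $z,z'\in W$ by the broken geodesic $\gamma:[0,1]\to W$ through $y$, and put
\[
\theta(s)=c_2-\int_0^s\frac{\ell(\gamma'(u))}{\sigma(\gamma(u))}\,du .
\]
Here $c_2$ is a bound for the absolute value of the integral, independent of $z,z',s$. Thus $\theta\ge0$. The curve $s\mapsto\varphi_{t+\theta(s)}(\gamma(s))$ has velocity $d\varphi_{t+\theta(s)}\bigl(\gamma'+\theta'f(\gamma)\bigr)$, and $\gamma'+\theta'f(\gamma)\in\ker\ell$. So \eqref{ker} gives
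\[
d\bigl(\varphi_{t+\theta(0)}(z),\varphi_{t+\theta(1)}(z')\bigr)\le ce^{-\nu t}.
\]
Since $y\in\omega(x)$, we can take $z=\varphi_{t_1}(x)$ and $z'=\varphi_{t_2}(x)$ with $t_2-t_1>c_2$. Put $x'=\varphi_{\theta(0)}(z)$ and $\tau=t_2-t_1+\theta(1)-\theta(0)>0$. Then $d(\varphi_t(x'),\varphi_{t+\tau}(x'))\le ce^{-\nu t}$.

It follows that $\varphi_{k\tau}(x')$ converges to a point $p$ with $\varphi_\tau(p)=p$, and that $\omega(x)$ is the orbit of $p$. This orbit contains $y$, so it is nonconstant and strictly conal. From $\sigma(p)\ne0$ we get $\rho_\tau(p)=1$. By \eqref{ker}, $d\varphi_\tau(p)$ has spectral radius less than one on $\ker\ell_p$, which is an invariant complement of $\R f(p)$. Thus (II) holds.
\end{proof}

\begin{lem}\label{trap}
Let $K$ be compact and positively invariant, and let $p\in K$ be a spectrally stable equilibrium. Then $p$ has an open neighborhood $W$ such that every $z\in K\cap W$ with $\sigma(z)=0$ is convergent.
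\end{lem}

\begin{proof}
Let $\nu$ be as in \eqref{ker}. Choose $\varepsilon>0$ so that $\rho_1\le e^{\nu/2}$ on $K\cap B(p,\varepsilon)$. Let $z\in K$ satisfy $\sigma(z)=0$. As long as the orbit of $z$ remains in $B(p,\varepsilon)$, we have $\rho_t(z)\le ce^{\nu t/2}$. Then \eqref{ker} gives
\[
|f(\varphi_t(z))|\le ce^{-\nu t/2}|f(z)| .
\]
So this part of the orbit has length at most $c_3|f(z)|$, with $c_3$ independent of $z$. Take $W=\{z:d(z,p)+c_3|f(z)|<\varepsilon\}$. If $z\in W$, the orbit never leaves $B(p,\varepsilon)$ and has finite length, so it converges.
\end{proof}

\begin{prop}\label{zero}
If $\sigma(x)=0$, then {\rm(I)} or {\rm(III)} holds.
\end{prop}

\begin{proof}
By continuity, $\sigma$ vanishes on the closure $K$ of $O^+(x)$. Suppose first that every $y\in\omega(x)$ has $\rho_t(y)>1$ for some $t>0$. Lemma \ref{uniform}, applied to $1/\rho_t$, shows that $\rho_t\to\infty$ uniformly on $\omega(x)$. By \eqref{cone}, $\omega(x)$ is expanding.

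Otherwise some $y\in\omega(x)$ has $\rho_t(y)\le1$ for all $t\ge0$. Then $|f(\varphi_t(y))|\le ce^{-\nu t}$ by \eqref{ker}. So $y$ converges to an equilibrium $p\in\omega(x)$, which is spectrally stable by \eqref{limit}. The orbit of $x$ enters the neighborhood of $p$ given by Lemma \ref{trap}. Hence $x$ is convergent and $\omega(x)=\{p\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(a) By Propositions \ref{nonzero} and \ref{zero}, at least one alternative holds. In cases (I) and (II), $\rho_t$ is bounded on $\omega(x)$, so $\omega(x)$ is not expanding. Thus the alternatives exclude each other.

(b) Let $U\subset M$ be open and nonempty. Choose an increasing sequence of compact sets $K_j$ whose interiors cover $M$. The sets $F_j=\{x:O^+(x)\subset K_j\}$ are compact and positively invariant, and they cover $M$. By Baire's theorem, some $F_j$ contains a nonempty open set $U'\subset U$.

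If $\sigma\not\equiv0$ on $U'$, then $U'\cap\{\sigma\ne0\}$ is a nonempty open set of points satisfying (I) or (II). If $\sigma\equiv0$ on $U'$, pick $x\in U'\setminus X$. By Proposition \ref{zero}, $x$ converges to a spectrally stable equilibrium $p\in F_j$. Take $W$ from Lemma \ref{trap} with $K=F_j$, and take $t$ with $\varphi_t(x)\in W$. Then $U'\cap\varphi_t^{-1}(W)$ is a nonempty open set of convergent points.
\end{proof}

\section{Proof of Theorem \ref{C}}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2$, and write its eigenvalues as $e^{\pm\kappa}$, $\kappa>0$. Let $(u,w)$ be linear coordinates in which $A(u,w)=(e^\kappa u,e^{-\kappa}w)$. Consider the mapping torus
\[
M_A=(\T^2\times\R)\big/\,(p,\theta+1)\sim(Ap,\theta).
\]
The forms $d\theta$, $\alpha=e^{\kappa\theta}du$ and $\beta=e^{-\kappa\theta}dw$ descend to a coframe on $M_A$. The flow of $\partial_\theta$ multiplies them by $1$, $e^{\kappa t}$ and $e^{-\kappa t}$, respectively.

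\begin{proof}[Proof of Theorem \ref{C}{\rm(i)}]
Let $M=M_A\times\T^{n-3}$ and $f=\partial_\theta$, and let $\xi$ be the coordinate on the second factor. Put
\[
C_M=\Bigl\{\alpha\ge\sqrt{d\theta^2+\beta^2+|d\xi|^2}\Bigr\}.
\]
For $t>0$, $d\varphi_t$ maps this cone into the narrower cone $\{\alpha\ge e^{\kappa t}\sqrt{d\theta^2+\beta^2+|d\xi|^2}\}$. So the flow is SDP, uniformly on $M$. Declare the coframe $(d\theta,\alpha,\beta,d\xi)$ orthonormal, and let $\Gamma$ be the identity in this coframe. Then (H3) holds.

The positive $u$-half-line from any point $p$ is strictly conal and returns arbitrarily close to $p$. By Lemma \ref{local}(c), $p\ll_Mq$ for all $q$ in a ball of fixed radius around $p$. By transitivity and connectedness, $p\ll_Mq$ for all $p,q\in M$, so (H2) holds trivially.

Finally, $A$ is ergodic for Lebesgue measure, and hence so is its suspension. Thus almost every positive semiorbit in $M_A$ is dense. The points with this property form a $G_\delta$ set, which is therefore residual. For them, $\omega(x,\xi)=M_A\times\{\xi\}$.
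\end{proof}

For part (ii), we first build an attracting region in $M_A$. We then attach a handle that turns this region into a ball, keeping a dominated invariant plane field. The cones are provided by Lemma \ref{cones} in the Appendix.

\begin{proof}[Proof of Theorem \ref{C}{\rm(ii)}]
\emph{Step 1: the attracting region.} Near the closed orbit through $0\in\T^2$, use the coordinates $\theta\in\R/\mathbb Z$, $z=e^{\kappa\theta}u$ and $s=e^{-\kappa\theta}w$. After multiplying $u$ and $w$ by a large constant, we may assume that they are valid for $|z|,|s|\le3$. In these coordinates $\alpha=dz-\kappa z\,d\theta$, and the suspension flow is $\dot\theta=1$, $\dot z=\kappa z$, $\dot s=-\kappa s$. The field $\partial_s=e^{\kappa\theta}\partial_w$ is defined on all of $M_A$.

Choose smooth functions $\chi,\psi$ supported in $(-3,3)$, with $0\le\chi\le1$ and $\psi'\le1$, such that $\chi(z)=1$ and $\psi(s)=s$ on $[-2,2]$. Let $f_0$ be the suspension field plus $\frac{3\kappa}2\chi(z)\psi(s)\partial_s$.

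Along $f_0$ we still have $\dot u=0$ and $\dot\theta=1$, so its flow multiplies $\alpha$ by $e^{\kappa t}$. The plane $\ker\alpha$ is spanned by $f_0$ and $\partial_s$. The flow preserves $f_0$, and it stretches $\partial_s$ at the rate $-\kappa+\frac{3\kappa}2\chi\psi'\le\kappa/2$. Hence
\begin{equation}\label{DA}
\|d\varphi_t|_{\ker\alpha}\|\le ce^{\kappa t/2}\qquad(t\ge0).
\end{equation}
For $|z|,|s|\le2$, the field $f_0$ reads
\begin{equation}\label{source}
\dot\theta=1,\qquad\dot z=\kappa z,\qquad\dot s=\kappa s/2 .
\end{equation}
So for $t>0$ its flow maps the compact set $U=M_A\setminus\{|z|<1,\ |s|<1\}$ into its interior.

\emph{Step 2: the handle.} On $\mathbb C\times\R$ use coordinates $(y,z)$, with $y=re^{2\pi i\theta}$ and $s=r-1$. Define $f_1$ by
\[
\dot\theta=1,\qquad\dot z=h(z),\qquad\dot r=(1-\zeta(z))\,m(z)\,k(r)-2\zeta(z)\,r ,
\]
where the smooth functions $h,\zeta,m,k$ are chosen as follows:
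\begin{itemize}
\item $h(z)=\kappa z$ for $z\le\frac12$, $h>0$ on $(0,1)$, and $h(z)=1-z$ for $z\ge\frac34$;
\item $0\le\zeta\le1$, with $\zeta=0$ for $z\le\frac12$ and $\zeta=1$ for $z\ge\frac34$;
\item $m\le\kappa/2$, with $m=\kappa/2$ for $z\le-\frac34$ and $m=-1$ for $z\ge-\frac12$;
\item $k(r)=r-1$ for $r\ge\frac14$, and $k=0$ near $r=0$.
\end{itemize}
This is a smooth vector field on $\mathbb C\times\R$. Let
\[
H=\bigl\{-1\le z\le\tfrac12,\ |s|\le\max(-\tfrac z2,\tfrac14)\bigr\}\ \cup\ \bigl\{\tfrac12\le z\le2,\ r\le\tfrac54\bigr\}.
\]
The set $H$ is an inverted cup. It is homeomorphic to $D^2\times[0,1]$, with $\partial D^2\times[0,1]$ corresponding to the rim $\{z=-1,\ |s|\le\frac12\}$.

The field $f_1$ points strictly into $H$ on every face other than the rim:
\begin{itemize}
\item on the walls with $z\le-\frac12$, the ratio $|s|/|z|$ has logarithmic derivative $m-\kappa<0$;
\item on the walls with $|z|\le\frac12$, we have $\dot s=-s$;
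\item on the wall $r=\frac54$, $z\ge\frac12$, we have $\dot r<0$;
\item on the horizontal faces, $\dot z>0$ at $z=\frac12$ and $\dot z<0$ at $z=2$.
\end{itemize}

\emph{Step 3: the manifold.} Consider the open sets
\begin{align*}
U'&=M_A\setminus\{|z|\le\tfrac9{10},\ |s|\le\tfrac9{10}\}\supset U,\\
H'&=\{-\tfrac{11}{10}<z<0,\ |s|<\tfrac35\}\cup\{z>-\tfrac12\}\supset H .
\end{align*}
Each contains a copy of $\{-\frac{11}{10}<z<-\frac9{10},\ |s|<\frac35\}$, on which both $f_0$ and $f_1$ are given by \eqref{source}. We identify these two copies. The graph of the identification is closed in $U'\times H'$, so the result is a Hausdorff $3$-manifold with a smooth vector field $f$.

Put $P=U\cup H$. Orbits that leave $H$ through the rim enter $U$, so $\varphi_t(P)\subset\Int P$ for $t>0$. Topologically, $P$ is $U$ with a $2$-handle attached along the circle $\{z=-1,\ s=0\}\subset\partial U$. By Lemma \ref{ball}, $P$ is a $3$-ball.

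Multiply $f$ by a compactly supported function equal to $1$ near $P$, so that it becomes complete. Let $M=\bigcup_{t\ge0}\varphi_{-t}(\Int P)$. This is an increasing union of open $3$-cells, so it is homeomorphic to $\R^3$ \cite{Brown}. Homeomorphic smooth $3$-manifolds are diffeomorphic \cite{Munkres}, so $M$ is diffeomorphic to $\R^3$. The flow on $M$ is complete, and $\bigcap_{t\ge0}\varphi_t(P)$ is a compact global attractor.

\emph{Step 4: the cone field.} On $U$ keep the form $\alpha$ and put $a=\kappa$. On $H$ put
\[
\alpha=dz-\kappa\min(z,0)\,d\theta,\qquad a=h'(z).
\]
These definitions agree on the rim. They give a continuous nowhere vanishing form $\alpha$ and a continuous function $a$ on $P$. The sign of $z$ is preserved in $H$. Checking the regions $z\le0$ and $z\ge0$ separately, we see that the flow multiplies $\alpha$ by $\exp\int_0^ta(\varphi_\tau(x))\,d\tau$.

Let $B_t(x)$ be $d\varphi_t(x)$ divided by this factor. We claim that $B_t(x)|_{\ker\alpha}\to0$ for each $x\in P$. There are three cases.
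\begin{itemize}
\item If $x\in U$, or if $x\in H$ and $z<0$, the orbit eventually stays in $U$. The claim follows from \eqref{DA} and $a=\kappa$.
\item If $x\in H$ and $z=0$, the orbit stays in the plane $z=0$, which is tangent to $\ker\alpha$. There $\dot\theta=1$ and $\dot s=-s$, so $d\varphi_t|_{\ker\alpha}$ is bounded, while $a=\kappa$.
\item If $x\in H$ and $z>0$, the orbit eventually stays in $z>\frac34$. There $\ker\alpha=\{dz=0\}$, $\dot y=(-2+2\pi i)y$ and $a=-1$.
\end{itemize}
For $n>3$, take the product with $\dot\xi=-2\xi$ on $\R^{n-3}$, and replace $P$ by its product with the closed unit ball. The claim remains true, because $a\ge-1$ eventually along every orbit. By Lemma \ref{cones}, the flow on $M\times\R^{n-3}\cong\R^n$ is SDP for a smooth Lorentzian cone field.

\emph{Step 5: the limit sets.} Let $\Omega=\Int U\times\R^{n-3}$. For $x\in\Omega$ we have $\omega(x)\subset U\times\{0\}$. This set contains no equilibrium, since $\dot\theta=1$. It contains no stable limit cycle either, since a periodic orbit of period $\tau$ in it has the multiplier $e^{\kappa\tau}>1$. By Theorem \ref{B}, $\htop(\omega(x))>0$ for all $x\in\Omega$ outside a set of packing dimension at most $n-1$.
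\end{proof}

\appendix
\section{Appendix}

\subsection{Lorentzian cone fields from a dominated hyperplane field}

The description of invariant cones by quadratic forms is classical; see \cite{Woj}. We need a version that is smooth and covers a whole basin of attraction.

\begin{lem}\label{cones}
Let $f$ be a smooth complete vector field on $M$. Let $P$ be a compact set with $\varphi_t(P)\subset\Int P$ for $t>0$ and $M=\bigcup_{t\ge0}\varphi_{-t}(P)$. Let $\alpha$ be a continuous nowhere vanishing $1$-form on $P$, and let $a$ be a continuous function on $P$. Suppose that for each $x\in P$ the maps
\[
B_t(x)=\exp\Bigl(-\int_0^ta(\varphi_s(x))\,ds\Bigr)\,d\varphi_t(x),\qquad t\ge0,
\]
satisfy $\alpha\circ B_t(x)=\alpha_x$ and $B_t(x)|_{\ker\alpha_x}\to0$ as $t\to\infty$. Then the flow is SDP for a smooth Lorentzian cone field on $M$.
\end{lem}

\begin{proof}
For a field $Q$ of quadratic forms, write $\mathcal LQ(v)=\frac d{dt}\big|_{t=0^+}Q(d\varphi_tv)$. Call $Q$ \emph{good} on a set if it has signature $(+,-,\dots,-)$ there, and $\mathcal LQ(v)>0$ whenever $Q(v)=0$ and $v\ne0$. On the compact set $P$, goodness is preserved by uniformly small changes of $Q$ and $\mathcal LQ$.

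\emph{Step 1: a continuous good field on $P$.} By Lemma \ref{uniform}, $B_t|_{\ker\alpha}$ decays exponentially and uniformly on $P$. So $q(v,v')=\int_0^\infty\langle B_tv,B_tv'\rangle\,dt$ is a continuous inner product on $\ker\alpha$. Choose a smooth vector field $e_0$ with $\alpha(e_0)>0$ on $P$. Put $e=e_0/\alpha(e_0)$ and $\pi v=v-\alpha(v)e$, and for $R>0$ define
\[
Q(v)=R^2\alpha(v)^2-q(\pi v,\pi v).
\]
We have $\pi B_tv=B_t(\pi v+\alpha(v)b_t)$, where $b_t(x)=e(x)-B_t(x)^{-1}e(\varphi_t(x))\in\ker\alpha_x$. The vector $B_t(x)^{-1}e_0(\varphi_t(x))$ is $C^1$ in $t$, with derivative continuous in $(t,x)$. Dividing it by its value under $\alpha_x$ gives $B_t(x)^{-1}e(\varphi_t(x))$. Hence $b=\frac d{dt}\big|_{t=0^+}b_t$ exists and is continuous on $P$. Differentiating
\[
Q(B_tv)=R^2\alpha(v)^2-\int_t^\infty|B_s(\pi v+\alpha(v)b_t)|^2\,ds
\]
at $t=0$, we obtain
\[
\mathcal LQ(v)=2aQ(v)+|\pi v|^2-2\alpha(v)\,q(\pi v,b).
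\]
Thus $\mathcal LQ$ is continuous. If $Q(v)=0$ and $v\ne0$, then $\pi v\ne0$ and $|\alpha(v)|\le c|\pi v|/R$. So $\mathcal LQ(v)\ge(1-c/R)|\pi v|^2$, and $Q$ is good on $P$ for large $R$. Also $Q(e)>0$.

\emph{Step 2: smoothing.} Put $Q^\varepsilon=\frac1\varepsilon\int_0^\varepsilon\varphi_t^*Q\,dt$, so that $\mathcal LQ^\varepsilon=(\varphi_\varepsilon^*Q-Q)/\varepsilon$. As $\varepsilon\to0$, these converge to $Q$ and $\mathcal LQ$ uniformly on $P$. For fixed $\varepsilon$, both depend continuously on $Q$ in the uniform norm on $P$. So we may replace $Q$ by a smooth uniform approximation before averaging. We obtain a smooth field, again denoted $Q$, that is good on $P$ and has $Q(e)>0$. Choose $\lambda_0>0$ so that $Q_\lambda=Q-\lambda|\cdot|^2$ has the same two properties for $0\le\lambda\le\lambda_0$.

\emph{Step 3: extension to $M$.} Take a smooth function $g:M\to[0,1]$ with $g=1$ outside $P$ and $g=0$ on $\varphi_1(P)$. Put
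\[
\tau(x)=\int_0^\infty g(\varphi_t(x))\,dt,\qquad\lambda(x)=\lambda_0\bigl(1-e^{-\tau(x)}\bigr).
\]
Locally the integral is over a bounded interval, so $\tau$ is smooth. Its derivative along the flow is $-g$. Also $\varphi_{\tau(x)}(x)\in P$, because $\tau(x)$ is at least the time at which the orbit enters $P$.

For $v\in T_xM$, put $v^*=d\varphi_t(x)v\big|_{t=\tau(x)}$ and $\widetilde Q(v)=Q_{\lambda(x)}(v^*)$. Then $\widetilde Q$ is smooth and has signature $(+,-,\dots,-)$. Moreover,
\[
\mathcal L\widetilde Q(v)=(1-g(x))\,(\mathcal LQ_{\lambda})(v^*)\big|_{\lambda=\lambda(x)}+\lambda_0e^{-\tau(x)}g(x)|v^*|^2 .
\]
This is positive if $\widetilde Q(v)=0$ and $v\ne0$, so $\widetilde Q$ is good on $M$.

Let $C_M(x)$ be the half of $\{\widetilde Q\ge0\}$ that contains the vector $v$ with $v^*=e$. For $v\in C_M(x)\setminus\{0\}$, the function $t\mapsto\widetilde Q(d\varphi_tv)$ is nonnegative at $t=0$ and has positive derivative at each of its zeros. So it is positive for $t>0$. By continuity $d\varphi_tv$ stays in the same half, that is, in $\Int C_M$.
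\end{proof}

\subsection{The trapping region is a ball}

The next lemma expresses the classical fibration of the figure-eight knot complement \cite{BW}. We include a proof because the attaching circle has to be identified exactly.

\begin{lem}\label{ball}
Attaching a $2$-handle to $U=M_A\setminus\{|z|<1,\ |s|<1\}$ along the circle $\{z=-1,\ s=0\}$ gives a $3$-ball.
\end{lem}

\begin{proof}
Let $\widehat U$ be obtained by gluing to $U$ a solid torus that has this circle as meridian. Then $U$ with the handle attached is the complement in $\widehat U$ of a tame open ball. By Alexander's theorem, it suffices to show that $\widehat U\cong S^3$.

The manifold $\widehat U$ is the result of surgery on the closed orbit through $0$, framed by the unstable eigenvector of $A$. Up to sign, this eigenvector lies in the open positive quadrant.

Let $b:\R\to\R$ be smooth and nondecreasing, with $b(t+1)=b(t)+1$ and $b=0$ near $0$. For $\mu\in[0,1]$, put $b_\mu(t)=(1-\mu)b(t)+\mu t$. Define diffeomorphisms of $\T^2$ by
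\[
R_\mu(x_1,x_2)=(x_1+b_\mu(x_2),x_2),\qquad R'_\mu(x_1,x_2)=(x_1,x_2+b_\mu(x_1)),\qquad A_\mu=R_\mu\circ R'_\mu .
\]
Then $A_1=A$. Each $A_\mu$ fixes $0$, with derivative $\left(\begin{smallmatrix}1+\mu^2&\mu\\ \mu&1\end{smallmatrix}\right)$ there. This matrix preserves the open positive quadrant, which is convex. So the quadrant determines a framing of the closed orbit through $0$ in the mapping torus of $A_\mu$, uniquely up to homotopy and continuously in $\mu$. Hence the result of the surgery does not depend on $\mu$.

For $\mu=0$, the map $A_0$ is the identity near $0$, and the framing is constant. The surgery then gives the open book with page $\T^2$ minus a disc and monodromy $R_0\circ R'_0$. The page is the plumbing of two annuli, and $R_0$, $R'_0$ are Dehn twists about their cores. So this open book is obtained from the trivial open book $(D^2,\mathrm{id})$ of $S^3$ by two stabilizations. A stabilization of either sign does not change the underlying $3$-manifold \cite[Section 2]{Etnyre}. Therefore $\widehat U\cong S^3$.
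\end{proof}

\end{document}
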